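\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{Mercat's conjecture for general $k$-gonal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sit}[thm]{Situation}
\newtheorem{qu}[thm]{Question}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\begin{abstract}
Mercat's conjecture predicts that semistable vector bundles on a curve obey the same Clifford bound as line bundles. It fails for some special curves, and Bakker and Farkas proved it in rank two for the general curve of each genus. We prove it in rank two for the general curve of each genus $g$ and each gonality $k$. We also prove it in rank $n$ for the general $k$-gonal curve when $g\geq \frac32 n(k+4)$.
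\end{abstract}

\maketitle

\section{Introduction}

This paper studies the higher Clifford indices $\Cliff_n(C)$ of a complex curve $C$ that is general among curves of its genus and gonality. The number $\Cliff_n(C)$ measures how many sections a semistable bundle of rank $n$ can have in relation to its degree (Definition \ref{def_cliff}). For $n=1$ it is the classical Clifford index.

One always has $\Cliff_n(C)\leq \Cliff_1(C)$. Mercat's conjecture \cite{mercat}, in the form given by Lange and Newstead \cite{ln}, is that
$$
\Cliff_n(C)=\Cliff_1(C).
$$
Farkas and Ortega \cite{fo1,fo2} found special curves that violate it in rank two, including curves of non-maximal gonality. Bakker and Farkas \cite{bf} showed that it holds in rank two for a general curve of genus $g$. We settle the rank two case at the general point of every gonality stratum of $\mathcal{M}_g$.

\begin{thm}\label{thm_two}
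In Situation \ref{sit_main}, $\Cliff_2(C)=\Cliff_1(C)=k-2$.
\end{thm}

In higher rank we obtain the conjecture under a bound that is linear in $k$.

\begin{thm}\label{thm_n}
In Situation \ref{sit_main}, if $n\geq 2$ and $g\geq \frac32 n(k+4)$, then $\Cliff_n(C)=k-2$.
\end{thm}

The hypotheses common to these statements are as follows.

\begin{sit}\label{sit_main}
The integers $g$ and $k$ satisfy $g\geq 4$ and $2\leq k\leq \frac{g+3}{2}$, and $C$ is a general complex curve of genus $g$ and gonality $k$.
\end{sit}

We prove both theorems by specializing to curves on an elliptic K3 surface, described in Situation \ref{sit_k3}. On that surface the curve need not be general.

\begin{thm}\label{thm_k3}
Let $C$ be any curve as in Situation \ref{sit_k3}. Then $\Cliff_n(C)=k-2$ for $n=1$, for $n=2$, and for all $n\geq 3$ with $g\geq\frac32 n(k+4)$.
\end{thm}

\subsection{Higher Clifford indices}

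\begin{defn}\label{def_cliff}
Let $V$ be a vector bundle of rank $n$ and slope $\mu(V)$ on a smooth curve $C$ of genus $g\geq 4$. Put
$$
\Cliff(V)=\mu(V)-\frac{2h^0(V)}{n}+2=g+1-\frac{h^0(V)+h^1(V)}{n}.
$$
We say that $V$ \emph{contributes} if it is semistable and $h^0(V),h^1(V)\geq 2n$. The least value of $\Cliff(V)$ over contributing bundles of rank $n$ is denoted $\Cliff_n(C)$.
\end{defn}

The two expressions for $\Cliff(V)$ agree by Riemann--Roch. Replacing $V$ by $V^\vee\otimes\omega_C$ exchanges $h^0$ and $h^1$. Hence $\Cliff_n(C)$ is also the minimum over semistable bundles with $h^0(V)\geq 2n$ and $\mu(V)\leq g-1$, which is the definition in \cite{ln}. If $T$ is a pencil of degree $k\leq g-1$, then $T^{\oplus n}$ contributes, and so
\begin{equation}\label{eq_upper}
\Cliff_n(C)\leq k-2.
\end{equation}

\subsection{Earlier work}

Using a lemma of Paranjape and Ramanan, Lange and Newstead \cite{ln} proved that $\Cliff_2(C)\geq\min\{\Cliff_1(C),\frac12 d_4-2\}$, where $d_4$ is the least degree of a line bundle with five sections. Combined with Pflueger's bound \cite{pfl} for linear series on general $k$-gonal curves, this gives Theorem \ref{thm_two} for $k$ up to roughly $\frac25 g$. At the other end of the range we have the following.

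\begin{thm}[\cite{bf}]\label{thm_bf}
A general curve of genus $g\geq 4$ has $\Cliff_2(C)=\Cliff_1(C)=\lfloor\frac{g-1}{2}\rfloor$.
\end{thm}

Theorem \ref{thm_two} fills the interval between these two results. Our proof treats all $k\leq\frac{g+2}{2}$ uniformly, and uses Theorem \ref{thm_bf} only for $k=\frac{g+3}{2}$.

The use of kernel bundles on K3 surfaces is due to Lazarsfeld \cite{laz}. K3 surfaces of Picard number one were applied to higher Clifford indices in \cite{bf} and by Feyzbakhsh and Li \cite{fl}. Farkas, Feyzbakhsh and Rojas \cite{ffr} developed the Brill--Noether theory of line bundles on curves in elliptic K3 surfaces, using a polarization close to the fibre class, and they mention vector bundles on $k$-gonal curves as a possible application. We work on their surfaces and use their result for line bundles.

\subsection{The remaining range in higher rank}

Theorem \ref{thm_n} does not settle the higher rank problem for all gonalities, and we do not claim that its bound is optimal. Some restriction is needed, since the conjecture fails in rank three for general curves of genus $9$ and $11$ \cite{lmn}.

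\begin{qu}
For fixed $n\geq 3$, which pairs $(g,k)$ give $\Cliff_n(C)=k-2$ in Situation \ref{sit_main}?
\end{qu}

\subsection{Outline of the paper}

Section \ref{sec_k3} introduces the surface and the kernel bundle attached to a vector bundle on one of its curves. In Section \ref{sec_filt} we filter the kernel bundle by sheaves that are stable along the elliptic fibres, and extract two numerical estimates. Section \ref{sec_proofs} derives the main theorems from these estimates.

\section{Curves on an elliptic K3 surface}\label{sec_k3}

For all $g\geq 3$ and $k\geq 2$ there is a K3 surface $S$ with $\Pic(S)=\ZZ H\oplus\ZZ J$, where $H$ is ample and base point free, $J$ is the class of a smooth elliptic curve, and
$$
H^2=2g-2,\qquad H\cdot J=k,\qquad J^2=0.
$$
This is \cite[Proposition 3.1]{ffr}, which builds on a construction of Knutsen.

\begin{sit}\label{sit_k3}
Let $g\geq 4$ and $2\leq k\leq\frac{g+2}{2}$, let $S$ be as above, and let $C\in|H|$ be any smooth curve. Write $\pi\colon S\to\PP^1$ for the fibration defined by $|J|$, and $T=\cO_C(J)$ for the resulting pencil of degree $k$ on $C$.
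\end{sit}

This situation is in force in Sections \ref{sec_k3} and \ref{sec_filt}. Line bundles on $C$ are governed by the bound that Pflueger \cite{pfl} established for general $k$-gonal curves.

\begin{thm}[{\cite[Theorem 1.4(b)]{ffr}}]\label{thm_ffr}
If $d\leq g-1$ and $W^r_d(C)\neq\emptyset$, then for some $\ell\in\{0,\dots,r\}$,
$$
(r+1-\ell)(g-d+r-\ell)\leq g-\ell k.
$$
\end{thm}

\begin{lemma}\label{lem_one}
$\Cliff_1(C)=k-2$. In particular, $C$ has gonality $k$.
\end{lemma}

\begin{proof}
Let $L$ be a line bundle with $a=h^0(L)$ and $b=h^1(L)$ satisfying $2\leq a\leq b$. By Theorem \ref{thm_ffr}, $(a-\ell)(b-\ell)\leq g-\ell k$ for some $0\leq \ell<a$. If $\ell\geq 1$, then $a+b-2\ell\leq 1+g-\ell k$, so $\Cliff(L)\geq\ell(k-2)$. If $\ell=0$, then $(a-2)(b-2)\geq 0$ gives $a+b\leq 2+\frac g2$, so $\Cliff(L)\geq\frac g2-1\geq k-2$. Now apply \eqref{eq_upper}.
\end{proof}

\begin{defn}
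For a coherent sheaf $G$ on $S$, write $c_1(G)=-(mH+eJ)$ and put
$$
m(G)=m,\qquad x(G)=m(g-1)+ek,\qquad b(G)=\chi(G)-\rk G.
$$
If $\rk G>0$, put $\nu(G)=m(G)/\rk G$. A nonzero torsion-free sheaf $G$ is \emph{fibrewise stable} if $\nu(G')>\nu(G)$ for every nonzero subsheaf $G'$ of smaller rank.
\end{defn}

The functions $m$, $x$ and $b$ are additive in exact sequences, and $c_1(G)^2=2m(G)x(G)$. The degree of $G$ on a general fibre of $\pi$ is $-k\,m(G)$. So fibrewise stability is stability on the generic fibre, regarded as a curve over $\CC(\PP^1)$.

\begin{lemma}\label{lem_mukai}
If $G$ is fibrewise stable, then $\rk G\cdot b(G)\leq m(G)x(G)+1$.
\end{lemma}

\begin{proof}
A nonzero endomorphism of $G$ is injective, since otherwise both its kernel and its image would have $\nu>\nu(G)$. Hence $\Hom(G,G)=\CC$, and Serre duality gives $\chi(G,G)\leq 2$. By Riemann--Roch, $\chi(G,G)=2\rk G\cdot b(G)-c_1(G)^2$.
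\end{proof}

We count the zero class as effective. A torsion-free sheaf that is generically generated by its sections has effective $c_1$, and a subsheaf of a trivial bundle has effective $-c_1$.

\begin{lemma}\label{lem_sub}
Let $G$ be a subsheaf of a trivial bundle on $S$. Then $m(G)\geq 0$ and $x(G)\geq -m(G)$. If $m(G)=0$, then $G$ is trivial on a general fibre of $\pi$.
\end{lemma}

\begin{proof}
Since $-c_1(G)$ is effective, it suffices to check the two inequalities for the class $mH+eJ$ of an irreducible curve. As $J$ is nef, $m\geq 0$. If $m=0$, then $e>0$. If $m\geq 1$, then $m(m(g-1)+ek)\geq -1$ by adjunction, so $m(g-1)+ek\geq -m$.

For the last claim, a subsheaf of rank $r$ of a trivial bundle on a curve embeds in $\cO^{\oplus r}$ by a coordinate projection. If the subsheaf has degree zero, this embedding is an isomorphism.
\end{proof}

\begin{defn}
Let $V$ be a globally generated vector bundle on $C$, regarded as a sheaf on $S$. Its \emph{kernel bundle} is the vector bundle $F$ on $S$ defined by
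$$
0\to F\to H^0(V)\otimes\cO_S\to V\to 0.
$$
\end{defn}

If $V$ has rank $n$, then $H^0(F)=0$ and
$$
\rk F=h^0(V),\qquad b(F)=h^1(V),\qquad m(F)=n,\qquad x(F)=n(g-1).
$$

\begin{lemma}\label{lem_head}
Put $a_0=h^0(V\otimes T^{-1})$. Then $F$ has a subbundle $F_0\cong\cO_S(-J)^{\oplus a_0}$, and every nonzero subsheaf of $F/F_0$ has $m\geq 1$.
\end{lemma}

\begin{proof}
Write $\pi_*V=\bigoplus\cO_{\PP^1}(e_i)$, so that $a_0=\sum\max(e_i,0)$. The kernel of $H^0(V)\otimes\cO_{\PP^1}\to\pi_*V$ is a subbundle isomorphic to $\cO_{\PP^1}(-1)^{\oplus a_0}$. Its pullback $F_0$ is a subbundle of $H^0(V)\otimes\cO_S$ and is contained in $F$.

Let $\Gamma$ be a general fibre of $\pi$. The sequence defining $F$ stays exact on $\Gamma$, so $H^0(F|_\Gamma)$ is the space of sections of $V$ vanishing on $C\cap\Gamma$. This space has dimension $a_0$. By Lemma \ref{lem_sub}, every subsheaf of $F$ of rank greater than $a_0$ therefore has $m\geq 1$. Since $m(F_0)=0$, the lemma follows.
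\end{proof}

\section{Filtrations of kernel bundles}\label{sec_filt}

We prove one estimate in rank two and one in arbitrary rank. Neither assumes that the bundle on $C$ is semistable. A \emph{subpencil} of $V$ is an invertible subsheaf with at least two independent sections.

\begin{prop}\label{prop_two}
Let $V$ be a rank two bundle on $C$ with $\mu(V)\leq g-1$ and $h^0(V)\geq 4$. If $V$ has no subpencil, then
$$
\Cliff(V)\geq\min\left\{\frac{g-2}{2},\ k-1\right\}.
$$
\end{prop}

\begin{proof}
The sections of $V$ generate a subsheaf of rank two, which satisfies the same hypotheses and has no larger Clifford index. So we may assume that $V$ is globally generated. Put $a=h^0(V)$ and $b=h^1(V)$, so that $4\leq a\leq b$. The inequality $\Cliff(V)\geq\frac{g-2}{2}$ is equivalent to
\begin{equation}\label{eq_goal}
a+b\leq g+4.
\end{equation}
Let $F$ be the kernel bundle. Since $V$ has no subpencil, $H^0(V\otimes T^{-1})=0$. By Lemma \ref{lem_head}, every nonzero subsheaf of $F$ has $m\geq 1$.

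If $F$ is fibrewise stable, then $ab\leq 4g-3$ by Lemma \ref{lem_mukai}. Together with $(a-4)(b-4)\geq 0$, this gives \eqref{eq_goal}. Assume from now on that $F$ is not fibrewise stable.

\emph{The filtration.} Since $m(F)=2$, there is a subsheaf with $m=1$ whose rank lies in $[\frac a2,a)$. Choose such a subsheaf $N$ of the largest possible rank. Its saturation still has $m=1$, so we may assume that $Q=F/N$ is torsion-free. Put $a_1=\rk N$, $a_2=\rk Q$, $b_1=b(N)$ and $b_2=b(Q)$. Then $a_1\geq a_2$ and $a_1\geq 2$.

Every nonzero subsheaf of $N$ has $m\geq 1$. By the maximality of $a_1$, so does every nonzero subsheaf of $Q$ of smaller rank. Since $m(N)=m(Q)=1$, both $N$ and $Q$ are fibrewise stable. Write $c_1(N)=-(H+eJ)$, and put $g_1=g+ek$ and $g_2=g-ek$. Lemma \ref{lem_mukai} gives
\begin{equation}\label{eq_pieces}
a_1b_1\leq g_1,\qquad a_2b_2\leq g_2.
\end{equation}

The sheaf $G=(H^0(V)\otimes\cO_S)/N$ is globally generated of rank $a_2$, and fits into an exact sequence
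$$
0\to Q\to G\to V\to 0.
$$
Its torsion subsheaf $A$ embeds in $V$, so $A$ is a vector bundle on $C$, say of rank $\tau$. The class $c_1(G/A)=(1-\tau)H+eJ$ is effective. Consequently,
\begin{equation}\label{eq_torsion}
\text{if } A\neq 0,\text{ then }\tau=1\text{ and }e\geq 0.
\end{equation}

\emph{Case 1: $a_2=1$.} A torsion-free sheaf of rank one is invertible at the generic point of $C$, so it cannot surject onto $V$. Hence $A\neq 0$. By \eqref{eq_torsion}, $A$ is an invertible subsheaf of $V$, so $h^0(A)\leq 1$. Also $G/A$ is a subsheaf of $\cO_S(eJ)$, which has $e+1$ sections. Therefore $a\leq h^0(G)\leq e+2$.

Since $a_1\geq 3$, \eqref{eq_pieces} gives $b\leq\frac13(g+ek)+(g-ek)$. Using $g\geq k$ and $e\geq a-2$, we find
\begin{align*}
\deg V=2g-2+a-b&\geq a-2+\tfrac23(g+ek)\\
&\geq a-2+2k+\tfrac23k(a-4)\\
&\geq 2k+2a-6.
\end{align*}
Thus $\Cliff(V)=\frac12\deg V-a+2\geq k-1$.

\emph{Case 2: $a_2\geq 2$ and $e\geq 0$.} From \eqref{eq_pieces} and $a_1\geq a_2$,
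$$
b\leq\frac{g+ek}{a_1}+\frac{g-ek}{a_2}\leq\frac{g}{a_1}+\frac{g}{a_2}.
$$
If $a_1>\frac g2$, this gives $b<2+\frac g2<a$, a contradiction. So $a_1$ and $a_2$ both lie in $[2,\frac g2]$. On this interval $t+g/t\leq 2+\frac g2$, and \eqref{eq_goal} follows.

\emph{Case 3: $a_2\geq 2$ and $e<0$.} Here $G$ is torsion-free by \eqref{eq_torsion}. We claim that $b_1\geq 2$.

Since $Q$ is fibrewise stable of rank at least two and $\nu(Q)>0$, it has no sections. So $H^0(G)=H^0(V)$, and therefore $H^0(N)=H^1(N)=0$. By Serre duality,
$$
a_1+b_1=\chi(N)=\dim\Hom(N,\cO_S).
$$
A nonzero map from a globally generated sheaf to $\cO_S$ splits. We may therefore write $G=\cO_S^{\oplus t}\oplus G'$ with $\Hom(G',\cO_S)=0$. The sheaf $G'$ is nonzero, since $c_1(G)\neq 0$. If it had rank one, its image in $V$ would be an invertible sheaf with at least $a-t=a_1+1$ sections, hence a subpencil. So $t\leq a_2-2$. The exact sequence
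$$
0\to\Hom(G,\cO_S)\to H^0(V)^\vee\to\Hom(N,\cO_S)
$$
now gives $a_1+b_1\geq a-t\geq a_1+2$, as claimed.

From $(a_1-2)(b_1-2)\geq 0$ and \eqref{eq_pieces} we get $a_1+b_1\leq 2+\frac12g_1$. If $b_2\geq 2$, the same argument gives $a_2+b_2\leq 2+\frac12g_2$. If $b_2\leq 1$, this last inequality still holds, because $a_2\leq a_1\leq\frac12g_1<\frac12g_2$. Adding the two inequalities gives \eqref{eq_goal}.
\end{proof}

In higher rank the filtration can be longer, and we estimate its factors together by summation by parts.

\begin{prop}\label{prop_n}
Let $V$ be a globally generated bundle on $C$ of rank $n\geq 1$ and degree $d$. Put
$$
a_0=h^0(V\otimes T^{-1}),\qquad p=h^0(V)-a_0,\qquad\sigma=p-n.
$$
Then $\sigma\geq 0$, and at least one of the following inequalities holds:
\begin{align}
d&\geq g-1+p-2n,\label{eq_first}\\
d&\geq\sigma+\frac{\sigma(g-1)+a_0k}{\sigma+1}.\label{eq_second}
\end{align}
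\end{prop}

\begin{proof}
\emph{The filtration.} Let $F_0\subset F$ be as in Lemma \ref{lem_head}. The quotient $F/F_0$ is nonzero, as it has $m=n$. Take its Harder--Narasimhan filtration on the generic fibre of $\pi$, refine it so that the factors are stable, and saturate. This gives
$$
F_0\subset F_1\subset\dots\subset F_t=F
$$
with fibrewise stable quotients $G_i=F_i/F_{i-1}$. Write $a_i=\rk G_i$, and let $b_i,m_i,x_i,\nu_i$ be the other invariants of $G_i$. By Lemma \ref{lem_head}, $0<\nu_1\leq\dots\leq\nu_t$. In particular each $m_i\geq 1$, so $t\leq n$.

Since $H^0(V)\otimes\cO_S(-H)$ is a subsheaf of $F$ of full rank, every torsion-free quotient of $F(H)$ has effective $c_1$. Applying this to $G_t(H)$ shows that $\nu_t\leq 1$. Hence $p=\sum a_i\geq\sum m_i=n$, that is, $\sigma\geq 0$.

Let $u$ be the number of indices $i$ with $\nu_i<1$, and put $m'=m(F_u)$. The quotient $Q=F/F_u$ has $m(Q)=\rk Q=n-m'$. So $c_1(Q(H))$ is an effective multiple of $J$, which means that $x(Q)\leq(n-m')(g-1)$. Thus
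\begin{equation}\label{eq_xu}
x(F_u)\geq m'(g-1).
\end{equation}

\emph{The degree of $V$.} We have $b(F_0)=a_0$ and $x(F_0)=a_0k$. By Riemann--Roch on $C$,
$$
d=h^0(V)-h^1(V)+n(g-1)=p-\sum_{i=1}^t b_i+x(F).
$$
Lemma \ref{lem_mukai} gives $b_i\leq\nu_ix_i+1$. Since $t\leq n$, and $\nu_i=1$ for $i>u$, it follows that
$$
d\geq\sigma+\Delta,\qquad\text{where }\Delta=x(F_u)-\sum_{i=1}^u\nu_ix_i.
$$
When $u\geq 1$, summation by parts gives
\begin{equation}\label{eq_parts}
\Delta=(1-\nu_u)\,x(F_u)+\sum_{j=1}^{u-1}(\nu_{j+1}-\nu_j)\,x(F_j)+\nu_1a_0k.
\end{equation}

\emph{Case 1: $u=0$.} Then $\sigma=0$ and $\Delta=a_0k$, so \eqref{eq_second} holds.

\emph{Case 2: $u=1$.} Then $m_1=m'\geq 1$ and $a_1=m'+\sigma$. By \eqref{eq_xu} and \eqref{eq_parts},
$$
\Delta\geq\frac{m'}{m'+\sigma}\bigl(\sigma(g-1)+a_0k\bigr)\geq\frac{\sigma(g-1)+a_0k}{\sigma+1},
$$
so \eqref{eq_second} holds.

\emph{Case 3: $u\geq 2$.} Then $m_u\leq m'-1$ and $a_u\geq m_u+1$, so $1-\nu_u\geq 1/m'$. By \eqref{eq_xu}, the first term of \eqref{eq_parts} is at least $g-1$. By Lemma \ref{lem_sub}, each $x(F_j)\geq -n$. The coefficients $\nu_{j+1}-\nu_j$ are nonnegative with sum at most $1$, so the middle sum is at least $-n$. Hence $\Delta\geq g-1-n$, and \eqref{eq_first} holds.
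\end{proof}

\section{Proofs of main theorems}\label{sec_proofs}

We first record two lemmas about bundles on the curve, both in Situation \ref{sit_k3}. The first is the standard treatment of subpencils (compare \cite{mercat,ln,fo1}).

\begin{lemma}\label{lem_pencil}
If $V$ is semistable of rank two, $\mu(V)\leq g-1$, and $V$ has a subpencil, then $\Cliff(V)\geq\Cliff_1(C)$.
\end{lemma}

\begin{proof}
Saturating the subpencil gives $0\to A\to V\to B\to 0$, where $A$ and $B$ are line bundles and $h^0(A)\geq 2$. Since $\deg A\leq\mu(V)\leq g-1$, the bundle $A$ contributes. If $B$ also contributes, then
$$
\Cliff(V)\geq\tfrac12(\Cliff(A)+\Cliff(B))\geq\Cliff_1(C).
$$
If $h^0(B)\leq 1$, then $\Cliff(V)=\mu(V)-h^0(V)+2\geq\deg A-h^0(A)+1$. If $h^1(B)\leq 1$, then $\Cliff(V)=2g-\mu(V)-h^1(V)\geq g-h^1(A)$. Each of these last two bounds equals $\Cliff(A)+h^0(A)-1$, which exceeds $\Cliff_1(C)$.
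\end{proof}

The second lemma uses the pencil $T$ to bound the numbers $a_0$ and $p$ of Proposition \ref{prop_n}.

\begin{lemma}\label{lem_twist}
Suppose that $g\geq 3k+1$ and $\Cliff_n(C)<k-2$. Then there is a contributing bundle $V$ of rank $n$ with $\Cliff(V)<k-2$ such that
$$
h^0(V\otimes T^{-1})\leq 2n-1\qquad\text{and}\qquad h^0(V)-h^0(V\otimes T^{-1})\leq\tfrac12nk.
$$
\end{lemma}

\begin{proof}
Start with any contributing $V$ of rank $n$ with $\Cliff(V)<k-2$, and write $\pi_*V=\bigoplus_{i=1}^{nk}\cO_{\PP^1}(e_i)$. The integers $j$ for which $V\otimes T^j$ contributes form a finite interval $I$ containing $0$. The function
$$
f(j)=h^0(V\otimes T^j)+h^1(V\otimes T^j)=\sum_i|e_i+j+1|
$$
is convex, so its maximum on $I$ is attained at an endpoint. Twist $V$ by a power of $T$, and replace it by $V^\vee\otimes\omega_C$ if necessary, so that the maximum is attained at $\min I=0$. This does not increase $\Cliff(V)$. Since $-1\notin I$, we have $h^0(V\otimes T^{-1})\leq 2n-1$.

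If $I=\{0\}$, then $h^0(V)$ and $h^1(V)$ are both less than $2n+nk$. This gives $\Cliff(V)>g-3-2k\geq k-2$, a contradiction. Hence $1\in I$ and $f(1)\leq f(0)$. This says that at most half of the $e_i$ satisfy $e_i\geq -1$. Since $h^0(V)-h^0(V\otimes T^{-1})$ is the number of $i$ with $e_i\geq 0$, the lemma follows.
\end{proof}

Theorem \ref{thm_k3} concerns an arbitrary smooth curve in $|H|$.

\begin{proof}[Proof of Theorem \ref{thm_k3}]
The case $n=1$ is Lemma \ref{lem_one}. In the other cases, by \eqref{eq_upper}, it is enough to prove that $\Cliff_n(C)\geq k-2$.

\emph{Rank two.} Let $V$ be semistable of rank two, with $h^0(V)\geq 4$ and $\mu(V)\leq g-1$. If $V$ has a subpencil, then $\Cliff(V)\geq k-2$ by Lemmas \ref{lem_pencil} and \ref{lem_one}. Otherwise Proposition \ref{prop_two} gives the same bound, because $\frac{g-2}{2}\geq k-2$.

\emph{Higher rank.} Suppose that $n\geq 3$, that $g\geq\frac32n(k+4)$, and that $\Cliff_n(C)<k-2$. Take $V$ as in Lemma \ref{lem_twist}. Let $d$ be its degree, and put $a_0=h^0(V\otimes T^{-1})$ and $p=h^0(V)-a_0$. Thus
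$$
a_0\leq 2n-1,\qquad p\leq\tfrac12nk,\qquad a_0+p\geq 2n.
$$
We will reach a contradiction by showing that $\Cliff(V)\geq k-2$, that is,
\begin{equation}\label{eq_target}
d-2(a_0+p-n)\geq n(k-2).
\end{equation}

Let $V'\subset V$ be the subsheaf generated by global sections, and let $n'\leq n$ be its rank. By semistability, $\mu(V)\geq 0$ and $\deg V'\leq d$. A general fibre of $C\to\PP^1$ avoids the points where $V'$ fails to be a subbundle, so $V'$ has the same $a_0$ and $p$ as $V$. Apply Proposition \ref{prop_n} to $V'$, with $\sigma=p-n'$.

If \eqref{eq_first} holds for $V'$, then $d\geq g-1+p-2n$. The left side of \eqref{eq_target} is then at least
$$
g-1-p-2a_0\geq g+1-\tfrac12nk-4n\geq n(k-2).
$$

Suppose instead that \eqref{eq_second} holds for $V'$. Note that $a_0+\sigma\geq a_0+p-n\geq n$. If $\sigma=0$, the left side of \eqref{eq_target} is at least $a_0(k-2)\geq n(k-2)$. If $\sigma\geq 1$, it is at least $\Phi-2a_0$, where
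$$
\Phi=\frac{\sigma(g-1)+a_0k}{\sigma+1}-\sigma.
$$
Since $2a_0\leq 4n-2$, it suffices to show that $\Phi\geq nk+2n-2$. Put $\gamma=\frac32nk+6n-1$, so that $g-1\geq\gamma$.

For $\sigma=1$ we have $a_0\geq n-1\geq\frac n2$, and so
$$
\Phi\geq\tfrac12\left(\gamma+\tfrac12nk\right)-1=nk+3n-\tfrac32.
$$
For $2\leq\sigma\leq\frac12nk$ we use $\Phi\geq\gamma-\frac{\gamma}{\sigma+1}-\sigma$. The right side is concave in $\sigma$, so it is enough to check the two endpoints. At $\sigma=2$ it equals $nk+4n-\frac83$. At $\sigma=\frac12nk$ it is at least $nk+6n-10$, because there $\frac{\gamma}{\sigma+1}\leq 3+\frac{12}{k}\leq 9$. All three lower bounds are at least $nk+2n-2$. This proves \eqref{eq_target}.
\end{proof}

Finally, Theorems \ref{thm_two} and \ref{thm_n} transfer these equalities to the general $k$-gonal curve.

\begin{proof}[Proof of Theorems \ref{thm_two} and \ref{thm_n}]
If $k=\frac{g+3}{2}$, then $C$ is a general curve of genus $g$. In this case Theorem \ref{thm_two} is Theorem \ref{thm_bf}, and the hypothesis of Theorem \ref{thm_n} cannot hold. So assume that $k\leq\frac{g+2}{2}$.

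For fixed $n$, $d$ and $a$, consider the curves that carry a semistable bundle of rank $n$ and degree $d$ with $h^0\geq a$. They form a closed subset of $\mathcal{M}_g$. Indeed, this set is constructible because semistable bundles are bounded, and it is closed under specialization by Langton's semistable reduction theorem \cite{langton} and the semicontinuity of $h^0$. Only the degrees $0\leq d\leq n(g-1)$ are needed to compute $\Cliff_n$. Hence the condition $\Cliff_n\geq k-2$ is open on $\mathcal{M}_g$.

For each $n$ covered by Theorem \ref{thm_k3}, this open set contains the curves of Situation \ref{sit_k3}, which have gonality $k$ by Lemma \ref{lem_one}. The $k$-gonal locus is irreducible, so its general member satisfies $\Cliff_n\geq k-2$. The reverse inequality is \eqref{eq_upper}.
\end{proof}

\end{document}
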